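\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Commuting polynomial endomorphisms of $\C^2$\\ and their B\"ottcher series\footnote{\textbf{Mathematics subject classification:} 37F80, 32H50, 30D05. \textbf{Keywords:} commuting maps, B\"ottcher coordinate, Chebyshev map.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dinh's classification of commuting polynomial maps of $\C^2$ that extend holomorphically to $\PP^2$ and have no common iterate. The proof studies the poles of a formal conjugacy at infinity. It also shows that one family, the Chebyshev maps of type $A_2$, must be added to the original list.
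\end{abstract}

\section{Introduction}

Let $f_1$, $f_2$ be holomorphic self-maps of a complex manifold. We study the equation
\begin{equation}\label{comm}
f_1\circ f_2=f_2\circ f_1
\end{equation}
under the assumption that the two maps have no common iterate:
\begin{equation}\label{disj}
f_1^m\neq f_2^n\quad\text{for all } m,n\geq 1.
\end{equation}
Both conditions are preserved when $f_1$ and $f_2$ are conjugated by the same automorphism, so solutions are classified up to conjugacy.

In dimension one the classification is due to Julia, Fatou and Ritt \cite{Julia,Fatou,Ritt}; see also \cite{Eremenko}. We need only the polynomial case. Let $T_d(t)=t^d-dt^{d-2}+\cdots$ be the Chebyshev polynomial, normalized by $T_d(t+1/t)=t^d+1/t^d$.

\medskip\noindent
\textbf{Theorem (Julia--Fatou--Ritt).} \emph{If two polynomials in one variable, of degrees $d_1,d_2\geq 2$, satisfy \eqref{comm} and \eqref{disj}, then the pair is affinely conjugate to a pair of the form $(c_1t^{d_1},c_2t^{d_2})$ or $(\pm T_{d_1},\pm T_{d_2})$.}
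\medskip

Here are five families of commuting pairs on $\C^2$. In each of them, only those choices of constants and signs for which \eqref{comm} holds are allowed.

\begin{example}
$f_1=(x^{d_1},\pm T_{d_1}(y))$ and $f_2=(\lambda x^{d_2},\pm T_{d_2}(y))$, with $\lambda^{d_1-1}=1$.
\end{example}

\begin{example}
Each $f_i$ is $(\pm T_{d_i}(x),\pm T_{d_i}(y))$ or $(\pm T_{d_i}(y),\pm T_{d_i}(x))$.
\end{example}

\begin{example}
The maps $f_i$ are homogeneous lifts of two commuting endomorphisms of $\PP^1$.
\end{example}

\begin{example}
There are commuting polynomials $h_1$, $h_2$ such that
$$f_i(s+t,st)=\big(h_i(s)+h_i(t),\,h_i(s)h_i(t)\big).$$
\end{example}

\begin{example}
The functions $\sum t_j$ and $\sum 1/t_j$ identify $\C^2$ with the set of unordered triples $(t_1,t_2,t_3)$ of product $1$. The map $f_i$ is induced by $t_j\mapsto\omega_it_j^{\pm d_i}$, where $\omega_i^3=1$ and the sign does not depend on $j$. Up to symmetries, these are the Chebyshev maps of the root system $A_2$ \cite{Veselov,HoffmanWithers,Uchimura}.
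\end{example}

Let $\mathcal{PH}_d$ be the set of polynomial maps of $\C^2$ of degree $d$ that extend holomorphically to $\PP^2$. This means that the homogeneous part of degree $d$ vanishes only at $0$. We prove the following theorem.

\begin{theorem}\label{main}
Let $d_1,d_2\geq 2$, and suppose that $f_1\in\mathcal{PH}_{d_1}$ and $f_2\in\mathcal{PH}_{d_2}$ satisfy \eqref{comm} and \eqref{disj}. Then an affine automorphism of $\C^2$ conjugates $(f_1,f_2)$ to a pair from Examples 1--5.
\end{theorem}

This is the main theorem of Dinh \cite{Dinh}, with the same hypotheses and one correction. The statement there lists only Examples 1--4, and in that form it is false. (All our references to \cite{Dinh} are to the arXiv version.)

\begin{remark}
Example 5 contains the pair
$$f_1=(x^2-2y,\ y^2-2x),\qquad f_2=(x^3-3xy+3,\ y^3-3xy+3),$$
induced by $t_j\mapsto t_j^2$ and $t_j\mapsto t_j^3$. It satisfies the hypotheses of Theorem \ref{main}. The map $f_1$ sends its critical set $\{xy=1\}$ onto the deltoid
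$$x^2y^2-4x^3-4y^3+18xy-27=0,$$
an irreducible curve with a cusp at $(3,3)$. In Examples 1--3 the critical values lie on finitely many lines. In Example 4 they lie on the conic $x^2=4y$ and on the lines $\{(s_0+t,s_0t):t\in\C\}$, where $s_0$ is a critical value of $h_i$. They still lie on a conic and lines if the $h_i$ are allowed to be rational. Hence no automorphism of $\C^2$ or of $\PP^2$ conjugates our pair into Examples 1--4.

This family is wrongly excluded by Proposition 5 of \cite{Dinh}. In the proof given there, the coefficient of $t^{6d_1-3}$ lacks the contribution of the term $-4f_{12}^3$.
\end{remark}

Dinh's proof starts from the classification of commuting rational maps on the line at infinity. It treats the power maps, the Chebyshev maps and the four Latt\`es orbifolds in turn, building invariant curves from stable manifolds and critical curves and then computing with their equations. Later, Dinh and Sibony \cite{DinhSibony} studied commuting endomorphisms of $\PP^k$ with multiplicatively independent degrees, and Kaufmann \cite{Kaufmann} settled the case of dependent degrees on $\PP^2$. Their results are more general, and rest on pluripotential theory and on laminations of the Julia set. For recent extensions, to polarized endomorphisms and to skew products, see \cite{JiSongXie} and \cite{NieZhao}.

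Our proof uses neither invariant curves, orbifolds nor currents, and it does not use the classification of commuting rational maps. Apart from the polynomial theorem above, it needs three textbook facts \cite{Milnor}: Montel's theorem, the existence of a repelling cycle for a rational map of degree at least $2$, and Koenigs' linearization at a repelling fixed point.

In Section 2 we conjugate $f_1$ and $f_2$ to their leading parts by a single formal series with rational terms. In Section 3 we show that the poles of such a series are confined to a set of at most two points of $\PP^1$, and that a pole forces the series to be invariant under a reflection. If there is no pole, the series is a translation (Section 4); this covers in particular all the Latt\`es cases. Otherwise the reflections determine the series (Section 5).

Several ingredients come from earlier work. The series is a formal analogue of the B\"ottcher coordinates studied in \cite{HubbardPapadopol,BedfordJonsson} and, with weights, in \cite{BuffEpsteinKoch,Ueno}. Its first correction term appears in Zhang's work on measure rigidity \cite{Zhang}. Linearizing at a common repelling point is the method of Fatou, Julia and Eremenko, and the finiteness argument in Lemma \ref{poles} is in the spirit of Levin \cite{Levin}. Lemma \ref{infinity} is Lemma 1 of \cite{Dinh}, and Step 1 in the proof of Proposition \ref{reflection} follows Proposition 2 of \cite{Dinh}; we prove both again. Lemma \ref{model} uses the usual highest weight argument for invariants of Weyl groups.

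\section{Some properties of B\"ottcher series}

A \emph{weight} is a pair of integers $w=(w_1,w_2)$ with $w_1\geq 0$ and $w_2>0$. Put $\delta_s(x,y)=(s^{w_1}x,s^{w_2}y)$. A rational function $\varphi$ is \emph{$w$-homogeneous of degree $n$} if $\varphi\circ\delta_s=s^n\varphi$ for all $s\in\C^*$. The formal sums $\sum_{n\leq n_0}\varphi_n$, with $\varphi_n$ rational and $w$-homogeneous of degree $n$, form a ring $K_w$ containing $\C[x,y]$.

A \emph{$w$-series of degree $e$} is an element $\Psi=\sum_{k\geq 0}\Psi_k$ of $K_w^2$ in which the $j$-th component of $\Psi_k$ is $w$-homogeneous of degree $ew_j-k$. We call $\Psi_0$ its \emph{leading part}. A polynomial map $f$ is \emph{$w$-regular of degree $d$} if it is a $w$-series of degree $d$ whose leading part $F$ has finite fibres. Then $F$ is open and $\det DF\not\equiv 0$. Such maps are closed under composition, and their leading parts compose. For $w=(1,1)$ they are the elements of $\mathcal{PH}_d$.

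With this notation, $f\circ\Psi$ and $\Psi\circ F=\sum\Psi_k\circ F$ are $w$-series of degree $de$. In the second one, $\Psi_k\circ F$ is the term of index $dk$. So the equation $f\circ\Psi=\Psi\circ F$ says that $F\circ\Psi_0=\Psi_0\circ F$ and that
\begin{equation}\label{rec}
DF(\Psi_0)\,\Psi_k+R_k=\Psi_{k/d}\circ F\qquad\text{for all } k\geq 1.
\end{equation}
Here $\Psi_{k/d}=0$ if $d\nmid k$, and $R_k$ is the term of index $k$ in $f(\Psi_0+\cdots+\Psi_{k-1})$. The components of $R_k$ are polynomials in those of $\Psi_0,\dots,\Psi_{k-1}$.

\begin{lemma}\label{series}
Let $f_1$, $f_2$ be commuting $w$-regular maps of degrees $d_1,d_2\geq 2$, with leading parts $F_1$, $F_2$. There is a unique $w$-series $\Phi$ of degree $1$ with $\Phi_0=\id$ and $f_1\circ\Phi=\Phi\circ F_1$. It also satisfies $f_2\circ\Phi=\Phi\circ F_2$. If $f_1$, $f_2$ have no common iterate, neither do $F_1$, $F_2$.
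\end{lemma}

\begin{proof}
The maps $F_1$ and $F_2$ commute. If $\Psi_0$ is $\id$ or $F_2$, the matrix $DF_1(\Psi_0)$ is invertible over $\C(x,y)$. By \eqref{rec}, the equation $f_1\circ\Psi=\Psi\circ F_1$ then has exactly one solution with leading part $\Psi_0$. The choice $\Psi_0=\id$ gives $\Phi$. Both $f_2\circ\Phi$ and $\Phi\circ F_2$ are solutions with leading part $F_2$, so they are equal.

If $F_1^m=F_2^n$, then $(f_1^m-f_2^n)\circ\Phi=0$. A nonzero polynomial $\varphi$ has the same term of highest $w$-degree as $\varphi\circ\Phi$, so $f_1^m=f_2^n$.
\end{proof}

We call $\Phi$ the \emph{B\"ottcher series} of the pair for the weight $w$. By uniqueness, it does not change when the $f_i$ are replaced by iterates. We never need it to converge. For $z\in\C^2$, define
$$\kappa(z)=\inf\{k:\ \Phi_k\text{ is not holomorphic at }z\}\in\{1,2,\dots,\infty\}.$$

\begin{lemma}\label{kappa}
We have $\kappa(z)\leq d_i\,\kappa(F_i(z))$, with equality if $DF_i(z)$ is invertible.
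\end{lemma}

\begin{proof}
We drop the index $i$. A rational function is holomorphic at a point exactly when it is bounded near that point. As $F$ is open, $\Phi_j\circ F$ is holomorphic at $z$ if and only if $\Phi_j$ is holomorphic at $F(z)$.

Take $\Psi=\Phi$ in \eqref{rec}. For $k<\kappa(z)$ the left side is holomorphic at $z$. Thus $\Phi_j$ is holomorphic at $F(z)$ whenever $dj<\kappa(z)$, which is the inequality. If $DF(z)$ is invertible and $k=\kappa(z)$ is finite, the left side is not holomorphic at $z$. Then $d$ divides $k$ and $\kappa(F(z))\leq k/d$.
\end{proof}

\section{Poles and reflections}

The next lemma is the heart of the proof.

\begin{lemma}\label{poles}
Let $r_1$, $r_2$ be endomorphisms of $\PP^1$ of degrees $d_1,d_2\geq 2$ satisfying \eqref{comm} and \eqref{disj}. Let $\kappa:\PP^1\to\{1,2,\dots,\infty\}$ be a function such that
\begin{enumerate}
\item[(a)] the set $\{\kappa\leq n\}$ is finite for every integer $n$;
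\item[(b)] $\kappa(p)\leq d_i\,\kappa(r_i(p))$, with equality if $p$ is not critical for $r_i$.
\end{enumerate}
Then $S=\{\kappa<\infty\}$ has at most two points, and $r_i^{-1}(S)=S$ for $i=1,2$.
\end{lemma}

\begin{proof}
By (b), $r_i^{-1}(S)\subset S$. If $S$ is finite, equality follows because $r_i$ is surjective. Suppose that $S$ has at least three points. In seeking a contradiction we may replace the $r_i$ by iterates, since the hypotheses are preserved.

We may thus assume that $r_1$ has repelling fixed points. If $q$ is one of them, with multiplier $\lambda$, and if $r_2$ has local degree $\nu$ at $q$, then \eqref{comm} shows that $r_2(q)$ is a fixed point of $r_1$ with multiplier $\lambda^\nu$. So $r_2$ maps this finite set into itself, and after iterating $r_2$ we may assume $r_2(q)=q$. Choose a coordinate $\zeta$ centred at $q$ in which $r_1(\zeta)=\lambda\zeta$. The relation $r_2(\lambda\zeta)=\lambda r_2(\zeta)$ forces $r_2(\zeta)=\mu\zeta$ with $\mu\neq 0$.

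On a small disc $D$ centred at $0$ we have $\kappa(\zeta)=d_1\kappa(\lambda\zeta)=d_2\kappa(\mu\zeta)$. Hence $\kappa(0)=\infty$, and
\begin{equation}\label{scale}
\kappa(\lambda^m\mu^n\zeta)=d_1^{-m}d_2^{-n}\kappa(\zeta)\qquad (m,n\in\Z)
\end{equation}
whenever $\zeta$ and $\lambda^m\mu^n\zeta$ lie in $D$. To see this, first divide both points by a large power of $\lambda$, so that all the intermediate points lie in $D$.

The set $S$ meets every neighbourhood of $q$. Otherwise the iterates of $r_1$ would omit $S$ near $q$, and by Montel's theorem they would form a normal family at a repelling point. So we can fix $\zeta\in S$ with $\lambda\zeta\in D$, and necessarily $\zeta\neq 0$. For each $n\geq 1$ choose $m_n\in\Z$ such that $\gamma_n=\lambda^{m_n}\mu^n$ satisfies $1\leq|\gamma_n|<|\lambda|$. By \eqref{scale},
$$\kappa(\gamma_n\zeta)\,\kappa(\gamma_n^{-1}\zeta)=\kappa(\zeta)^2.$$
For every $n$, one of the points $\gamma_n^{\pm1}\zeta$ therefore lies in the finite set $\{\kappa\leq\kappa(\zeta)\}$. So two of the $\gamma_n$ coincide, and $\mu^n=\lambda^m$ for some $n\geq 1$ and $m\in\Z$. Now \eqref{scale} gives $d_2^n=d_1^m$, so $m\geq 1$. Then $r_1^m=r_2^n$ near $q$, hence everywhere, contrary to \eqref{disj}.
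\end{proof}

Write $[e]$ for the map $(x^e,y^e)$. When a leading part is $[e]$, formula \eqref{rec} shows that the terms of the B\"ottcher series are Laurent polynomials. Its components are then formal sums of monomials $x^jy^l$ with $j,l\in\Z$. A substitution such as $x\mapsto cy^a/x$ acts on these sums monomial by monomial.

\begin{proposition}\label{reflection}
Let $v$ be a weight with $v_1,v_2>0$. Let $g_i=(P_i,Q_i)$, $i=1,2$, be $v$-regular maps satisfying \eqref{comm} and \eqref{disj}, with leading parts $[e_i]$, $e_i\geq 2$. Let $\Theta$ be their B\"ottcher series. Assume that $P_1$ contains no monomial of the form $x^{e_1-1}y^l$, and that a negative power of $x$ occurs in $\Theta$. Then $\Theta\circ\sigma=\Theta$ for a map
$$\sigma(x,y)=(cy^a/x,\ y)\qquad\text{with } c\in\C^*,\quad a\in\Z,\quad 0\leq a<2v_1/v_2.$$
\end{proposition}

\begin{proof}
If $P_1=x^{e_1}$, induction on \eqref{rec} gives $\Theta_k\in\{0\}\times\C[x,y^{\pm1}]$ for all $k\geq 1$, contrary to the assumption. So $P_1\neq x^{e_1}$.

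\smallskip\noindent
\emph{Step 1: a second weight.} Let $\rho$ be the largest value of $l/(e_i-j)$ over the monomials $x^jy^l$ of $P_i-x^{e_i}$, $i=1,2$. These monomials satisfy $jv_1+lv_2<e_iv_1$, so $0\leq\rho<v_1/v_2$. Choose a weight $w$ with $w_1/w_2=\rho$. The monomials of $P_i$ satisfy $\rho j+l\leq\rho e_i$, and those of $Q_i-y^{e_i}$ satisfy $\rho j+l<e_i$. Hence $g_i$ is $w$-regular with leading part $G_i=(H_i,y^{e_i})$, where $H_i$ is monic of degree $e_i$ in $x$.

The map $G_i$ acts on the line $\{y=1\}$ by $p_i(t)=H_i(t,1)$. By the choice of $\rho$, at least one $p_i$ differs from $t^{e_i}$. The $p_i$ commute. They have no common iterate: a $w$-homogeneous function of given degree is determined by its values on $\{y=1\}$, so $p_1^m=p_2^n$ would give $G_1^m=G_2^n$, contrary to Lemma \ref{series}.

Apply the Julia--Fatou--Ritt theorem. Neither $p_1$ nor its normal form has a term of degree $e_1-1$, so the conjugating affine map is linear. The monomial case is therefore impossible, and $p_i(t)=\pm\beta T_{e_i}(t/\beta)$ for some $\beta\neq 0$. Since $p_i$ is monic, $\pm\beta=\beta^{e_i}$. With $c=\beta^2$ we get
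\begin{equation}\label{cheb}
p_i(t+c/t)=t^{e_i}+c/t^{e_i}.
\end{equation}
As $t^{e_1-2}$ occurs in $p_1$, some monomial $x^{e_1-2}y^a$ occurs in $H_1$. Thus $a=2\rho$ is an integer and $0\leq a<2v_1/v_2$. By homogeneity, \eqref{cheb} becomes
$$G_i\circ\pi=\pi\circ[e_i],\qquad\text{where }\pi(x,y)=(x+cy^a/x,\ y).$$

\smallskip\noindent
\emph{Step 2: the B\"ottcher series $\Psi$ for the weight $w$ has its terms in $\C[x,y^{\pm1}]^2$.} The polar curve of $\Psi_k$ is invariant under the maps $\delta_s$, and every $\delta_s$-orbit in $\{y\neq0\}$ meets $\{y=1\}$. So this curve does not contain the line $\{y=1\}$, and it suffices to show that it misses this line.

Restrict the function $\kappa$ of $\Psi$ to $\{y=1\}$, and put $\kappa(\infty)=\infty$. By Lemma \ref{kappa}, we can apply Lemma \ref{poles} to $p_1$, $p_2$. We obtain that $S=\{\kappa<\infty\}$ is a finite subset of $\C$ with $p_1^{-1}(S)=S$. By \eqref{cheb}, the finite set $\{t\in\C^*:t+c/t\in S\}$ contains all the $e_1$-th roots of each of its elements. It is therefore empty, and so is $S$.

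\smallskip\noindent
\emph{Step 3: $\Theta=\Psi\circ\pi$.} This will finish the proof, because $\pi\circ\sigma=\pi$. Write $g$, $G$, $H$, $e$ for $g_1$, $G_1$, $H_1$, $e_1$. The sum $\Xi=\sum\Psi_k\circ\pi$ has Laurent polynomial terms, and it satisfies $g\circ\Xi=\Xi\circ[e]$, monomial by monomial. By the uniqueness in Lemma \ref{series}, it remains to check that $\Xi$ can be regrouped as a $v$-series with leading part $\id$.

Put $u=v-\varepsilon w$, where $\varepsilon>0$ is so small that $x^e$ and $y^e$ are still the monomials of highest $u$-degree in $P_1$ and $Q_1$. Say that a pair $(U,V)$ of Laurent polynomials has \emph{size $\leq n$} if $\deg_uU\leq nu_1$ and $\deg_uV\leq nu_2$. Then $g$ and $G$ have size $\leq e$. Also $\pi$ has size $\leq 1$, since $x^{e-2}y^a$ occurs in $P_1$.

We claim that every $\Psi_k=(U,V)$ has size $\leq 1$. This is clear for $k=0$. If it holds for all indices less than $k$, then $R_k$ and $\Psi_{k/e}\circ G$ have size $\leq e$. By \eqref{rec}, so does
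$$DG\cdot\Psi_k=\big(U\,\partial_xH+V\,\partial_yH,\ \ ey^{e-1}V\big).$$
The second component gives $\deg_uV\leq u_2$. Since $\deg_u\partial_yH\leq eu_1-u_2$ and $\deg_u\partial_xH=(e-1)u_1$, the first then gives $\deg_uU\leq u_1$. This proves the claim.

The $j$-th component of $\Psi_k\circ\pi$ thus has $u$-degree at most $u_j$. It is $w$-homogeneous of degree $w_j-k$, so its $v$-degree is at most $v_j-\varepsilon k$. Finally, $\Psi_0\circ\pi=\pi$ has leading part $\id$ for the weight $v$, because $av_2<2v_1$. Hence $\Xi$ is a $v$-series with leading part $\id$.
\end{proof}

\section{Proof of Theorem 1: first case}

From now on $f_1$, $f_2$ are as in Theorem \ref{main}. Let $F_i$ be their leading parts and $\Phi$ their B\"ottcher series for the weight $(1,1)$. Let $r_i$ be the endomorphism of $\PP^1$ induced by $F_i$.

\begin{lemma}\label{infinity}
The commuting maps $r_1$, $r_2$ have no common iterate.
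\end{lemma}

\begin{proof}
Suppose that $r_1^m=r_2^n$, and put $F=F_1^m$ and $d=d_1^m$. Then $F_2^n=cF$ with $c\neq 0$. Since $F$ and $cF$ commute, $c^d=c$. The $j$-th iterate of $cF$ is therefore $c^jF^j$. For $j=d-1$ this gives a common iterate of $F_1$ and $F_2$, contrary to Lemma \ref{series}.
\end{proof}

The poles of each $\Phi_k$ lie on finitely many lines through $0$. So $\kappa$ descends to a function on $\PP^1$ satisfying condition (a) of Lemma \ref{poles}. Condition (b) follows from Lemma \ref{kappa}, because $DF_i(z)$ is invertible when the direction of $z\neq0$ is not critical for $r_i$. Hence the set $S\subset\PP^1$ of polar lines of $\Phi$ has at most two elements, and $r_i^{-1}(S)=S$. The first case is $S=\emptyset$.

\begin{proposition}
If $S$ is empty, a translation conjugates $(f_1,f_2)$ to a pair from Example 3.
\end{proposition}

\begin{proof}
Each $\Phi_k$ has no pole, so it is polynomial, and it is homogeneous of degree $1-k$. Thus $\Phi_1$ is constant and $\Phi_k=0$ for $k\geq 2$. So $\Phi$ is a translation, and $\Phi^{-1}\circ f_i\circ\Phi=F_i$.
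\end{proof}

\section{Proof of Theorem 1: second case}

Assume now that $S\neq\emptyset$, and put $\iota(x,y)=(y,x)$. We first choose linear coordinates and a weight $v$.

If $S$ consists of two lines, take them as the axes and put $v=(1,1)$. Since $r_i^{-1}(S)=S$, the map $F_i$ has the form $(\alpha_ix^{d_i},\beta_iy^{d_i})$, possibly followed by $\iota$.

If $S$ is one line, take it to be $\{x=0\}$. Then $F_i=(\alpha_ix^{d_i},\beta_iy^{d_i}+xB_i)$ with $B_i$ a polynomial. Put $v=(N,N+1)$, where $N=\max(d_1,d_2)$. Every monomial of total degree less than $d_i$ has $v$-degree at most $(N+1)(d_i-1)<Nd_i$.

In both situations $v_1\leq v_2\leq\frac32v_1$, and $f_i$ is $v$-regular with leading part
\begin{equation}\label{lead}
M_i=L_i\circ[d_i]\quad\text{or}\quad M_i=\iota\circ L_i\circ[d_i],\qquad\text{where } L_i=(\alpha_ix,\beta_iy).
\end{equation}
Let $\Theta$ be the B\"ottcher series for the weight $v$. The second form in \eqref{lead} can occur only when $v=(1,1)$ and $\Theta=\Phi$ has poles on both axes. All these properties survive conjugation by diagonal maps, by translations and, when $v_1<v_2$, by shears $(x,y+\theta x)$.

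\begin{lemma}\label{normal}
After such a conjugation, the terms of $\Theta$ are Laurent polynomials and the following hold.
\begin{enumerate}
\item If a negative power of $x$ occurs in $\Theta$, then $\Theta$ is invariant under $\sigma=(y^a/x,y)$ for some $a\in\{0,1\}$.
\item If a negative power of $y$ occurs in $\Theta$, then $\Theta$ is invariant under $\tau=(x,x^b/y)$ for some $b\in\{0,1,2\}$, with $b\leq 1$ if $v=(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed points of $M_1^2$ in $(\C^*)^2$ form a nonempty finite set, which $M_2^2$ maps into itself. One of them is thus periodic for $M_2^2$, and a diagonal conjugation moves it to $(1,1)$. Suitable iterates $g_i=(P_i,Q_i)$ of the $f_i$ then have leading parts $[e_i]$. In particular the terms of $\Theta$ are Laurent polynomials.

Put $e=e_1$. By $v$-regularity, $P_1$ can contain $x^{e-1}y^l$ only for $l=0$. Likewise $Q_1$ can contain $x^jy^{e-1}$ only for $j=0$ or, if $v_1<v_2$, for $j=1$. Conjugation by the shear $(x,y+\theta x)$ adds $e\theta$ to the coefficient of $xy^{e-1}$ in $Q_1$, so we can make this coefficient vanish. Conjugation by the translation $(x+\theta',y+\theta'')$ then adds $e\theta'$ and $e\theta''$ to the two remaining coefficients, so we can make these vanish too.

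Proposition \ref{reflection} now applies, and so does its version with $x$ and $y$ exchanged. They give invariance under $(cy^a/x,y)$ with $a<2v_1/v_2\leq 2$, and under $(x,c'x^b/y)$ with $b<2v_2/v_1\leq 3$, respectively. Conjugation by $(\xi x,\eta y)$ replaces $c$ by $c\eta^a/\xi^2$ and $c'$ by $c'\xi^b/\eta^2$. Since $ab\neq 4$, we can make both constants equal to $1$.
\end{proof}

We say that $\sigma$ is \emph{absent} if no negative power of $x$ occurs in $\Theta$, and \emph{present} otherwise. We use the same words for $\tau$ and $y$. Let $W$ be the group generated by those of $\sigma$, $\tau$ that are present.

If both are present, then $a$ and $b$ are both zero or both nonzero. Indeed, if $a=0<b$, substituting $\tau,\sigma,\tau,\sigma$ in turn gives
$$y\mapsto x^b/y\mapsto x^{-b}/y\mapsto x^{-2b}y\mapsto x^{2b}y.$$
The second component of $\Theta$ contains $y$, so it would contain $x^{2b}y$, whose $v$-degree exceeds $v_2$. The case $b=0<a$ is symmetric.

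Let $X$ and $Y$ be the sums of the monomials in the $W$-orbits of $x$ and of $y$, and put $\Pi=(X,Y)$. The possibilities are as follows, where a dash means ``absent''.
$$
\begin{array}{c|cc|l|l}
 & a & b & X & Y\\ \hline
\text{(i)} & - & - & x & y\\
\text{(ii)} & - & 2 & x & y+x^2/y\\
\text{(iii)} & - & 0 & x & y+1/y\\
\text{(iv)} & 0 & 0 & x+1/x & y+1/y\\
\text{(v)} & 1 & - & x+y/x & y\\
\text{(vi)} & 1 & 2 & x+y/x+x/y+1/x & y+x^2/y+y/x^2+1/y\\
\text{(vii)} & 1 & 1 & x+y/x+1/y & y+x/y+1/x
\end{array}
$$
The only others are $(a,b)=(0,-)$ and $(-,1)$, which are the conjugates of (iii) and (v) by $\iota$.

\begin{lemma}\label{model}
There is an affine automorphism $A$ of $\C^2$ such that $\Theta=A\circ\Pi$.
\end{lemma}

\begin{proof}
Let $E$ be the vector space of $W$-invariant formal sums of monomials with $v$-degree bounded above, which have no negative power of $x$ if $\sigma$ is absent and no negative power of $y$ if $\tau$ is absent. It contains $1$, $X$, $Y$ and the two components $\Theta'$, $\Theta''$ of $\Theta$.

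If $x^jy^l$ is a monomial of highest $v$-degree in an element of $E$, then $j,l\geq 0$. Indeed, if $j<0$, then $\sigma$ is present, and it raises the $v$-degree of this monomial by $-j(2v_1-av_2)>0$. The same argument applies to $l$, since $2v_2-bv_1>0$.

In particular $X$ and $Y$ have $v$-degrees $v_1$ and $v_2$. Let $\theta_0$ be the constant term of $\Theta'$. Let $\theta_1$ and $\theta_2$ be the coefficient of $x$ and the constant term of $\Theta''$. Then
$$\Theta'-X-\theta_0\qquad\text{and}\qquad\Theta''-Y-\theta_1X-\theta_2$$
belong to $E$, have $v$-degree at most $v_2<2v_1$, and contain none of the monomials $1$, $x$, $y$. Every other monomial with nonnegative exponents has $v$-degree at least $2v_1$. So both sums are zero.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
If $S$ is not empty, $(f_1,f_2)$ is affinely conjugate to a pair from Examples 1--5.
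\end{proposition}

\begin{proof}
Replace $f_i$ by $A^{-1}\circ f_i\circ A$, and exchange the coordinates if necessary. We are then in one of the cases (i)--(vii), and
\begin{equation}\label{semi}
f_i\circ\Pi=\Pi\circ M_i.
\end{equation}
This relation determines $f_i$, because $\Pi$ is dominant. The factor $\iota$ in \eqref{lead} requires that $\sigma$ and $\tau$ be present and that $b\leq 1$. So it can occur only in cases (iv) and (vii), where $\Pi\circ\iota=\iota\circ\Pi$. In all cases, $\Pi\circ L_i\circ[d_i]$ equals $f_i\circ\Pi$ or $\iota\circ f_i\circ\Pi$, so it is $W$-invariant. As $[d_i]$ is surjective and commutes with $W$, the map $\Pi\circ L_i$ is $W$-invariant too. Compare the coefficients of $x$ and $y^a/x$ in $X\circ L_i$, and those of $y$ and $x^b/y$ in $Y\circ L_i$. We find
$$\alpha_i^2=\beta_i^a\ \text{ if $\sigma$ is present},\qquad \beta_i^2=\alpha_i^b\ \text{ if $\tau$ is present}.$$
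We can now read $f_i$ from \eqref{semi}.

In cases (i) and (ii), $\Pi$ and $M_i$ are homogeneous, hence so is $f_i$. This is Example 3.

In case (iii), $\beta_i=\pm1$ and $f_i=(\alpha_ix^{d_i},\beta_iT_{d_i}(y))$. Rescaling $x$ makes $\alpha_1=1$, and then \eqref{comm} gives $\alpha_2^{d_1-1}=1$. This is Example 1.

In case (iv), $\alpha_i,\beta_i\in\{\pm1\}$ and $f_i$ is $(\alpha_iT_{d_i}(x),\beta_iT_{d_i}(y))$, possibly followed by $\iota$. This is Example 2.

In case (v), $\beta_i=\alpha_i^2$; put $s=x$, $t=y/x$ and $h_i(\zeta)=\alpha_i\zeta^{d_i}$. In case (vi), $\beta_i=1$ and $\alpha_i=\pm1$; put $s=x+1/x$, $t=y/x+x/y$ and $h_i=\alpha_iT_{d_i}$. In both cases $\Pi=(s+t,st)$, and $M_i$ transforms $(s,t)$ into $(h_i(s),h_i(t))$. Restricting \eqref{comm} to $s=t$ shows that $h_1$ and $h_2$ commute. This is Example 4.

In case (vii), $\beta_i=\alpha_i^2$ and $\alpha_i^3=1$. Put $(t_1,t_2,t_3)=(x,\,y/x,\,1/y)$, so that $t_1t_2t_3=1$ and $\Pi=(\sum t_j,\sum 1/t_j)$. The map $L_i\circ[d_i]$ transforms each $t_j$ into $\alpha_it_j^{d_i}$, and exchanging the components of $\Pi$ amounts to inverting the $t_j$. This is Example 5.
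\end{proof}

\end{document}
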